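\documentclass[onecolumn,prd,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\def\half{{\textstyle\frac12}}
\def\Im{\mathop{\rm Im}}

\begin{document}

\title{Self-interaction corrections to Hawking radiation from many shells\\ in Lovelock, quasi-topological and Horndeski gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Energy conservation makes the radiation of a black hole non-thermal, and one may ask whether the gravitational interaction of the quanta also correlates them. The self-consistent tunneling calculation has been done for two shells in general relativity and for one massless shell in five-dimensional Einstein-Gauss-Bonnet gravity. We carry it out for any number of shells, massive or massless, neutral or charged, in any theory whose spherically symmetric sector is a two-dimensional Horndeski theory. This covers Lovelock gravity in all dimensions and the quasi-topological theories with regular black holes. The constraints are solved in closed form. A massless shell follows a null geodesic, which corrects the earlier Gauss-Bonnet result. Crossing null shells obey an exact law that replaces the Dray-'t~Hooft-Redmount relation, so higher curvature terms do change the way quanta exchange energy. Nevertheless, for any sequence of emissions and collisions, the tunneling exponent is the change in the Wald entropy of the black hole.
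\end{abstract}
\maketitle

\section{Introduction}

In Hawking's calculation \cite{Hawking}, a black hole formed from a pure state emits a thermal flux that keeps no record of that state. The geometry is held fixed in this calculation. Energy is therefore not conserved, and the quanta do not feel each other's gravitational field. Before concluding that semiclassical gravity loses information, one would like to know whether restoring these effects correlates the quanta.

The question is tractable for s-wave emission. Kraus and Wilczek \cite{KW,KWq} modelled a quantum as a thin shell, solved the gravitational constraints, and obtained an action for the radius of the shell alone. Its imaginary part gives the emission probability \cite{KVK,PW} (see also \cite{MP})
\begin{equation}
\Gamma\propto e^{\Delta S},\qquad \Delta S=S_{\rm final}-S_{\rm initial},
\label{rate}
\end{equation}
where $S$ is the entropy of the black hole. For two well separated emissions the exponents add,
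\begin{equation}
\ln\Gamma(M\to M')+\ln\Gamma(M'\to M'')=\ln\Gamma(M\to M''),
\label{additive}
\end{equation}
so the second quantum knows about the first only through the mass left behind \cite{Parikh}. This argument says nothing about quanta that meet. Fiamberti and Menotti \cite{FM} constructed the reduced action of two shells in general relativity (GR), allowed them to cross, and found that Eq.~(\ref{rate}) survives.

Higher curvature terms change the self-interaction, and might change this conclusion. If one assumes a null trajectory and the first law, Eq.~(\ref{rate}) follows in a general theory \cite{MV,SK}, but such an argument bypasses the dynamics. Fairoos, Sarkar and Yogendran \cite{FSY} did the dynamical calculation for one neutral massless shell in five-dimensional Einstein-Gauss-Bonnet (EGB) gravity. They supplemented the constraints with a continuity condition, obtained a trajectory that is not null, and recovered Eq.~(\ref{rate}) with the Jacobson-Myers entropy \cite{JM}. They also proposed going beyond Lovelock theories.

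A much larger class of theories is now known to have second order equations in spherical symmetry \cite{KMT,TK}. It includes infinite towers of quasi-topological terms whose black holes are regular \cite{BCHM}. The existence of thin shells in these theories was questioned in \cite{DKS}. Bueno et al.\ \cite{BCHMV} then established the junction conditions for a single shell, null or not, and left the dynamics of crossing shells open. Meanwhile, crossings have been treated \cite{FZ} with the Dray-'t~Hooft-Redmount (DTR) relation \cite{DtH,Redmount} of GR.

The aim of this paper is to solve the self-interaction problem for this whole class of theories and for any number of shells. We find the exact reduced action, Eqs.~(\ref{reduced}) and (\ref{P}), and derive from it the continuity condition that was imposed in \cite{FSY}. We find the law that governs collisions, Eqs.~(\ref{collision}) and (\ref{crossing}), and show that the DTR relation fails already in EGB gravity. We then show that the imaginary part of the action is the change of a function of the configuration, Eq.~(\ref{Psi}), which gives Eq.~(\ref{rate}) for arbitrary emission histories. As in the earlier work, we compute the leading WKB exponent with the standard prescription at the horizon. We set $\hbar=1$ and use the signature $(-,+,\dots,+)$.

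\section{Hamiltonian formulation of second order spherically symmetric gravity}

We write the metric as $g_{ab}dx^adx^b+R^2d\Omega_{D-2}^2$, with $g_{ab}$ two-dimensional, and define $\chi=(\nabla R)^2$. After integration over the sphere, the theories we consider have the action
\begin{equation}
{\cal A}^G=\int d^2x\sqrt{-g}\,\Big[\half\phi(R)\,{\cal R}+U(R,\chi)-\half V(R,\chi)\,\nabla R\cdot\nabla\chi\Big],
\label{action}
\end{equation}
where ${\cal R}$ is the curvature of $g_{ab}$ and $\phi,U,V$ are smooth. This is the action of Kunstatter, Maeda and Taves \cite{KMT}. Every two-dimensional Horndeski theory with smooth coefficients can be brought to this form by partial integration \cite{TK}.\footnote{For the term $G_4{\cal R}-2\partial_\chi G_4[(\Box R)^2-\nabla_a\nabla_bR\,\nabla^a\nabla^bR]$, write $G_4=\half\phi(R)+\chi\tilde G$ and add the divergence of $2\tilde G(\Box R\,\nabla^aR-\half\nabla^a\chi)$.} In terms of
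\begin{equation}
A=U-\phi''\chi,\qquad B=\phi'+\chi V,\qquad C=2\partial_\chi A+\partial_RB,
\end{equation}
the metric field equation, Eq.~(3.3) of \cite{KMT} with a source, reads
\begin{equation}
-B\,(\nabla_a\nabla_bR-g_{ab}\Box R)-A\,g_{ab}+C\,\nabla_aR\nabla_bR=t_{ab}.
\label{eom}
\end{equation}
Here $t_{ab}$ is the matter stress tensor integrated over the sphere. We assume $B>0$ on the configurations of interest, which means that the effective Newton constant is positive. The Wald entropy \cite{Wald} of a horizon of radius $r_h$ is $4\pi$ times the coefficient of ${\cal R}$ (compare \cite{Borissova}), so
\begin{equation}
S(r_h)=2\pi\phi(r_h),\qquad S'(r_h)=2\pi B(r_h,0).
\label{entropy}
\end{equation}

In Lovelock and quasi-topological gravity $C=0$ and \cite{KMT,BCHM}
\begin{equation}
A=\partial_R{\cal M},\qquad B=-2\partial_\chi{\cal M},\qquad
{\cal M}=\frac{(D-2)\Omega_{D-2}}{16\pi G_N}\,R^{D-1}\,h\!\left(\frac{1-\chi}{R^2}\right),
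\end{equation}
where $h$ is a polynomial or a power series. Four-dimensional GR with $G_N=1$ has $B=R$. Five-dimensional EGB gravity, in the normalization of \cite{FSY}, has $B=R^2+\lambda(1-\chi)$. We shall not need $C=0$.

We use the gauge $R=r$ with a prescribed radial metric $L(r)$,
\begin{equation}
g_{ab}dx^adx^b=-n^2\chi\,dt^2+2n\nu\,dt\,dr+L^2dr^2,\qquad \nu=\sqrt{1-L^2\chi}.
\label{gauge}
\end{equation}
The free fields are $n(t,r)=\sqrt{-g}$ and $\chi(t,r)$. The lapse and shift are $N^t=n/L$ and $N^r=n\nu/L^2$. The function $L$ is chosen so that $L^2\chi<1$. The choice $L=1$ gives Painlev\'e slices, and a decreasing $L$ accommodates anti-de Sitter asymptotics. All these slicings are regular at the future horizon. Flat slices have been used to reduce Lovelock gravity with smooth matter in \cite{KMT2}.

For the metric (\ref{gauge}), with a prime on a field denoting $\partial_r$,
\begin{equation}
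\sqrt{-g}\,{\cal R}=-2\partial_t\Big[\frac Ln\Big(\frac{n\nu}{L}\Big)'\Big]-(2n'\chi+n\chi')',\qquad
\sqrt{-g}\,\nabla R\cdot\nabla\chi=n\chi\chi'+\nu\dot\chi .
\end{equation}
Two partial integrations turn the first term of Eq.~(\ref{action}) into $-n(\phi''\chi+\half\phi'\chi')$. The term $V\nu\dot\chi$ is the time derivative of a smooth function of $r$ and $\chi$. Up to surface terms the gravitational Lagrangian is therefore $n(A-\half B\chi')$. It has no kinetic term, as expected when $\dot R=\dot L=0$.

An electric field is easily included. In the gauge where the radial vector potential vanishes, it has no kinetic term either. Gauss's law fixes the enclosed charge $Q$, and the field contributes an energy ${\cal E}(r,Q)$ per unit radius, with ${\cal E}\propto Q^2/r^{D-2}$ in Maxwell theory. Thus
\begin{equation}
{\cal A}^G=\int dt\,dr\;n\,\big(A-{\cal E}-\half B\chi'\big)-\int dt\,M_{\rm tot}.
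\label{AG}
\end{equation}

To identify the last term, consider a region without matter. Varying $n$ gives $\half B\chi'=A-{\cal E}$. We call its solutions $\chi=f(r;M,Q)$, where $M$ is an integration constant with $\partial_Mf<0$, and define
\begin{equation}
\mu=-\half B(r,f)\,\partial_Mf>0 .
\label{mu}
\end{equation}
Differentiating the equation for $f$ with respect to $M$ gives $B\mu'=C\mu$, while varying $\chi$ gives $Bn'=-Cn$. Hence $n\mu$ does not depend on $r$, and each empty region has its own time coordinate in which $n=1/\mu$. We take $t$ to be the time of the outermost region. The variation of the bulk term then leaves $-\half nB\,\delta\chi=\delta M$ at the outer boundary, which cancels if $M_{\rm tot}$ is the outermost value of $M$. In Lovelock and quasi-topological gravity, $\mu=1$ and $M$ is the ADM mass.

At the inner boundary we hold the mass and charge fixed, as in \cite{KW}. The two field equations lost by fixing the gauge then follow from the Bianchi identities.

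\section{Effective action of the shells}

Consider $N$ shells at radii $\hat r_1<\dots<\hat r_N$. Region $i$ lies just outside shell $i$ and has $\chi=f_i(r)=f(r;M_i,Q_i)$. Region $0$ is the innermost one, and $M_{\rm tot}=M_N$. The $Q_i$ are fixed by $Q_0$ and the charges of the shells.

In a thin shell the constraint contains a delta function multiplied by a discontinuous function. We avoid this product by resolving each shell into layers, labelled by $0\le\xi\le1$, and taking the thin limit after the constraint is solved. A layer has radius $r(\xi,t)$, momentum $p\,d\xi$ and rest mass $m\,d\xi$. The rest mass may depend on the radius, which describes a tangential pressure. The action of one shell is
\begin{equation}
{\cal A}^s=\int dt\,d\xi\,\Big[p\,\dot r-N^t\sqrt{p^2/L^2+m^2}+N^rp\Big]
=\int dt\,d\xi\,\big[p\,\dot r-n\,m\sigma\big].
\label{As}
\end{equation}
Here we have introduced the rapidity $\zeta$ of the layer by $p=mL\sinh\zeta$, together with
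\begin{equation}
\sigma=\frac{\cosh\zeta-\nu\sinh\zeta}{L},\qquad w=\frac{\sinh\zeta-\nu\cosh\zeta}{L}.
\end{equation}
These two quantities are scalars: $w$ is the derivative of $R$ with respect to the proper time of the layer, and $\sigma$ is its derivative along the outward unit normal. They satisfy
\begin{equation}
\sigma^2-w^2=\chi,\qquad \partial_\zeta\sigma=w,\qquad L\sinh\zeta=\frac{w+\nu\sigma}{\chi},\qquad
L(\sigma\cosh\zeta-w\sinh\zeta)=1 .
\label{identities}
\end{equation}
We consider layers of positive energy, $\sigma>0$.

The total action is linear in $n$, whose variation gives the constraint
\begin{equation}
A-{\cal E}-\half B\chi'=\sum_{\rm shells}\int d\xi\;m\sigma\,\delta\big(r-r(\xi,t)\big).
\label{constraint}
\end{equation}
Once this is solved for $\chi$, all terms proportional to $n$ drop out. Only the kinetic terms of the matter and the boundary term remain.

We now bind the layers of each shell together by setting $r(\xi,t)=\hat r_i(t)+\epsilon\xi$. This definition of a thin shell refers to the slicing, but we shall see that it leads to the covariant junction condition. The action becomes
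\begin{equation}
{\cal A}=\int dt\,\Big[\sum_{i=1}^NP_i\,\dot{\hat r}_i-M_N\Big],\qquad P_i=\int_0^1p_i\,d\xi .
\label{reduced}
\end{equation}
As $\epsilon\to0$, the constraint inside a shell reduces to
\begin{equation}
-\half B(\hat r_i,\chi)\,\partial_\xi\chi=m\sigma .
\end{equation}
So $\chi$ decreases monotonically from $f_-\equiv f_{i-1}(\hat r_i)$ to $f_+\equiv f_i(\hat r_i)$, and can replace $\xi$ as the label of the layers. Dropping the index $i$, we have
\begin{equation}
m=\frac12\int_{f_+}^{f_-}\frac{B\,d\chi}{\sigma},\qquad
P=\frac12\int_{f_+}^{f_-}\frac{B\,L\sinh\zeta}{\sigma}\,d\chi .
\label{mP}
\end{equation}
The independent variables in Eq.~(\ref{reduced}) are now the radii $\hat r_i$, the masses $M_1,\dots,M_N$, and a profile $\zeta(\chi)$ for each shell, restricted by the first of Eqs.~(\ref{mP}).

\section{The jump discontinuities}

The profile enters the action only through $P\dot{\hat r}$, with no time derivative. It is therefore fixed by requiring $P$ to be stationary at given $m$. From Eqs.~(\ref{identities}) and (\ref{mP}),
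\begin{equation}
\delta P=\frac12\int_{f_+}^{f_-}\frac{B}{\sigma^2}\,\delta\zeta\,d\chi,\qquad
\delta m=-\frac12\int_{f_+}^{f_-}\frac{B\,w}{\sigma^2}\,\delta\zeta\,d\chi .
\end{equation}
Away from turning points, $\delta P$ vanishes for all variations with $\delta m=0$ if and only if the two kernels are proportional, that is, if and only if $w$ is constant across the shell. Continuity of the velocity, which was an additional condition in \cite{FSY}, is thus an equation of motion.

With $w$ constant and $\sigma=\sqrt{\chi+w^2}$, the first of Eqs.~(\ref{mP}) becomes
\begin{equation}
m=\frac12\int_{f_+}^{f_-}\frac{B(r,\chi)\,d\chi}{\sqrt{\chi+w^2}}
=\int_{\sigma_+}^{\sigma_-}B(r,\sigma^2-w^2)\,d\sigma .
\label{junction}
\end{equation}
This is the covariant junction condition of \cite{BCHM,BCHMV}. It also follows by contracting Eq.~(\ref{eom}) twice with the velocity of the shell and integrating along the normal.

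The middle expression in Eq.~(\ref{junction}) decreases strictly to zero as $w^2$ grows. There is thus at most one solution for $w^2$, however nonlinear the theory. A solution exists when $m$ is smaller than the value of the integral at $w^2=\max(0,-f_+)$, and it is smooth where $f_+$ or $f_-$ changes sign. For example, a neutral shell in Lovelock or quasi-topological gravity has $\half\int B\,d\chi=M_+-M_-$. It is then enough that $m\le M_+-M_-$, $f_-\le1$ and $f_--f_+\le1$.

Using Eq.~(\ref{identities}) in the second of Eqs.~(\ref{mP}), we obtain the canonical momentum
\begin{equation}
P(r;M_-,M_+)=\frac12\int_{f_+}^{f_-}\frac{d\chi}{\chi}\,B(r,\chi)
\left[\frac{w}{\sqrt{\chi+w^2}}+\sqrt{1-L^2\chi}\,\right],
\label{P}
\end{equation}
with $w$ determined by Eq.~(\ref{junction}). The charges enter only through $f_\pm$.

For a massless shell moving in the direction $\eta=\pm1$, the quantity $m\sigma$ in Eq.~(\ref{As}) is replaced by $p(\eta-\nu)/L^2$. The constraint then gives Eq.~(\ref{P}) directly, with $w/\sigma$ replaced by $\eta$. In this case the result does not depend on how the momentum is distributed among the layers.

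Let us compare with known cases, taking $L=1$ and an outgoing shell. If $B$ does not depend on $\chi$, the integral is elementary,
\begin{equation}
P=B\,\big[\ln(\sigma+w)-\nu-\ln(1-\nu)\big]_-^+ .
\end{equation}
For $B=r$ this is the momentum of a massive shell in GR \cite{FLW}, in the form given in Eq.~(36) of \cite{FM}. Its massless limit is the momentum of \cite{KW}. For a massless shell in EGB gravity, $B=r^2+\lambda\nu^2$ and
\begin{equation}
P=\int_{\nu_-}^{\nu_+}\frac{(r^2+\lambda\nu^2)\,\nu\,d\nu}{1-\nu}
=-\Big[r^2\nu+\frac\lambda3\nu^3+(r^2+\lambda)\ln(1-\nu)+\lambda\Big(\nu+\frac{\nu^2}{2}\Big)\Big]_{\nu_-}^{\nu_+}.
\label{PGB}
\end{equation}
The momentum found in \cite{FSY}, where $y=-\nu$, consists of the first three terms. The last term is absent there, and we shall see that it matters for the trajectory.

\section{Equations of motion and tunneling probability}

To differentiate $P$, we use $\sigma/w-w/\sigma=\chi/(w\sigma)$ and Eq.~(\ref{junction}) to write
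\begin{equation}
P=\frac12\int_{f_+}^{f_-}\frac{d\chi}{\chi}\,B\Big(\frac\sigma w+\nu\Big)-\frac mw .
\end{equation}
Since $\partial_w(\sigma/w)=-\chi/(w^2\sigma)$, the right-hand side is stationary in $w$ exactly when Eq.~(\ref{junction}) holds. Only the limits of integration therefore contribute to the derivatives with respect to the masses. With Eq.~(\ref{mu}),
\begin{equation}
\pm\frac{\partial P}{\partial M_\pm}=\frac{\mu_\pm}{f_\pm}\Big(\frac{\sigma_\pm}{w}+\nu_\pm\Big)=\frac{dt_\pm}{dr}.
\label{slope}
\end{equation}
The last equality is geometric. A curve with $dr/d\tau=w$ in the metric (\ref{gauge}) satisfies $nf\,dt/d\tau=\sigma+\nu w$, and $t_\pm$ are the time coordinates of the two adjacent regions, in which $n=1/\mu_\pm$.

The equations of motion of the action (\ref{reduced}) now have a simple meaning. Varying $\hat r_i$ gives
\begin{equation}
\dot M_i\,\frac{\partial P_i}{\partial M_i}+\dot M_{i-1}\,\frac{\partial P_i}{\partial M_{i-1}}=0 .
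\end{equation}
As $M_0$ is fixed, all the $M_i$ are constant. Varying $M_N$ says that $t$ is the time of the outer region along the last shell. Varying any other $M_i$ says that the time of region $i$ advances equally along its two boundaries.

For a massless shell, Eq.~(\ref{slope}) gives $dt_\pm/dr=\mu_\pm(\eta+\nu_\pm)/f_\pm$. This is a radial null geodesic of the geometry on either side, in every theory of the class. In EGB gravity, the trajectory of \cite{FSY} contains the additional term $\lambda(1+\nu)/[\nu(r^2+\lambda\nu^2)]$. Since $\partial\nu/\partial M=1/[\nu(r^2+\lambda\nu^2)]$, the last term of Eq.~(\ref{PGB}) cancels it exactly. That term is regular at the horizon, so the emission rate obtained in \cite{FSY} is unaffected.

Each $P_i$ depends on the other shells only through two constants. The Hamilton-Jacobi equation therefore separates, and the action at fixed energy is
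\begin{equation}
W=\sum_i\int P_i(r;M_{i-1},M_i)\,dr .
\label{W}
\end{equation}
Between collisions, the WKB wave function $e^{iW}$ at fixed masses $M_i$ is a product of one-shell factors. This holds for its phase as well as its modulus.

We next allow the shells to collide. In a collision, a group of adjacent shells at a common radius is replaced by another group, while the regions inside and outside the group are unchanged. This includes crossing, merging and splitting. We treat the collision as a contact interaction with no action of its own, so that the sum in Eq.~(\ref{W}) runs over all segments between collisions. Stationarity with respect to the collision radius requires $\sum_iP_i$ to be conserved. The terms containing $\nu$ combine into one integral across the whole group, which is the same before and after. What remains is independent of the slicing:
\begin{equation}
\sum_{\rm before}\int_{f_i}^{f_{i-1}}\frac{d\chi}{\chi}\,\frac{B\,w_i}{\sqrt{\chi+w_i^2}}
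=\sum_{\rm after}\int_{f_j}^{f_{j-1}}\frac{d\chi}{\chi}\,\frac{B\,w_j}{\sqrt{\chi+w_j^2}} .
\label{collision}
\end{equation}
In GR each integral is proportional to a difference of rapidities, and this is the conservation law of Langlois, Maeda and Wands \cite{LMW}.

Consider in particular an outgoing null shell crossing an ingoing one outside the horizon. Let $f_I$ and $f_O$ refer to the inner and outer regions, and $f_b$ and $f_a$ to the region between the shells before and after the crossing. Setting $w/\sigma=\pm1$ in Eq.~(\ref{collision}) gives
\begin{equation}
G(f_a)+G(f_b)=G(f_I)+G(f_O),\qquad G(\chi)=\int^\chi\frac{B(r,x)}{x}\,dx .
\label{crossing}
\end{equation}
In the Appendix we derive this law again, directly from the field equations for smooth pulses. It agrees with the DTR relation $f_af_b=f_If_O$ for all data only if the second differences of $G$ as a function of $\ln\chi$ vanish, that is, only if $B$ is independent of $\chi$. In EGB gravity it reads
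\begin{equation}
(r^2+\lambda)\,\ln\frac{f_af_b}{f_If_O}=\lambda\,(f_a+f_b-f_I-f_O).
\end{equation}
If the DTR relation held, the left-hand side would vanish and the right-hand side would be $\lambda(f_I-f_b)(f_O-f_b)/f_b$. The relation therefore fails whenever $\lambda\ne0$ and both shells carry energy.

We can now compute the tunneling probability $\Gamma\propto e^{-2\Im W}$. The integrand of Eq.~(\ref{P}) can be singular only at $\chi=0$. We continue $P$ through the horizon with the prescription of \cite{PW}, in which the mass acquires a small positive imaginary part. As $\partial_Mf<0$, this means $1/\chi\to1/(\chi-i0)$. At $\chi=0$ the square bracket in Eq.~(\ref{P}) equals $1+{\rm sgn}\,w$, whatever the rest mass and the slicing. An ingoing shell therefore has a real momentum. For an outgoing shell, Eq.~(\ref{entropy}) gives
\begin{equation}
\Im P=\pi B(r,0)\,\big[\theta(-f_+)-\theta(-f_-)\big]=\half S'(r)\,\big[\theta(-f_+)-\theta(-f_-)\big].
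\label{ImP}
\end{equation}
The entropy appears here as a residue, without use of the first law. The same imaginary part is found in the difference of the outgoing and ingoing momenta, which does not involve $L$. The exponent can thus also be written as a closed integral $\oint P\,dr$ and read as the ratio of emission to absorption (compare \cite{Chowdhury}).

By an emission history we mean a piecewise smooth path of the shells, with finitely many collisions and with the $M_i$ constant between them, that has the following properties.
\begin{enumerate}
\item[(a)] Each shell has $f_i<f_{i-1}$ at its position and, if it is massive, Eq.~(\ref{junction}) has a real solution. There is then no ordinary potential barrier.
\item[(b)] In the range of radii considered, each $f_i$ has one simple zero $r_{h,i}$ and is negative inside it.
\item[(c)] A shell in its forbidden zone $r_{h,i-1}<\hat r_i<r_{h,i}$ is on the outgoing branch, so that nothing is absorbed. Elsewhere the shells may move in either direction.
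\item[(d)] No shell is in its forbidden zone at the beginning or at the end.
\end{enumerate}
Collisions may take place anywhere, including the forbidden zones.

To each configuration we assign the number
\begin{equation}
\Psi=\frac12\sum_{i=1}^N\Big[S\big(\min(\hat r_i,r_{h,i})\big)-S\big(\min(\hat r_i,r_{h,i-1})\big)\Big].
\label{Psi}
\end{equation}
By (a)--(c) and Eq.~(\ref{ImP}), $\partial\Psi/\partial\hat r_i=\Im P_i$. Hence $d\Psi=\Im dW$ between collisions. At a collision, all the shells of the group have the same radius, so their terms in Eq.~(\ref{Psi}) telescope. Only the regions inside and outside the group survive, and these do not change. Thus $\Psi$ is continuous at every collision, and
\begin{equation}
\Im W=\Psi_{\rm final}-\Psi_{\rm initial}.
\label{state}
\end{equation}

It remains to evaluate $\Psi$ at the two ends. By (d), each shell is either behind both of its horizon radii or outside both. If shell $i$ is outside, then $\hat r_{i+1}\ge\hat r_i\ge r_{h,i}$, and shell $i+1$ is outside too. So there is a $k$ such that shells $1,\dots,k$ are behind the horizon and the rest are outside. The actual horizon of the configuration lies in region $k$. The first $k$ terms of Eq.~(\ref{Psi}) vanish and the others telescope, giving
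\begin{equation}
\Psi=\half\big[S(r_{h,N})-S(r_{h,k})\big].
\end{equation}
The outermost region is the same throughout the history, so the first term cancels in Eq.~(\ref{state}). We arrive at
\begin{equation}
2\Im W=S_{\rm initial}-S_{\rm final},\qquad \Gamma\propto e^{\Delta S},
\label{result}
\end{equation}
where $S_{\rm initial}$ and $S_{\rm final}$ are the Wald entropies of the black hole at the two ends.

We did not require the history to be a stationary point of $W$. The imaginary part is thus independent of the intermediate masses and of the collision radii, and the stationary phase conditions for these variables involve only the real part of $W$. Equation~(\ref{result}) holds for each of their real solutions.

In summary, for every theory of the form (\ref{action}) with $B>0$ and every emission history, the tunneling exponent depends only on the initial and the final black hole. It does not depend on the number of shells, on their rest masses, on how energy and charge are shared among them, or on their collisions.

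\section{Discussion}

We have reduced second order spherically symmetric gravity with $N$ thin shells to the mechanical system (\ref{reduced}), (\ref{P}). The result contains the one-shell calculations of \cite{KW,FLW} and, after the correction in Eq.~(\ref{PGB}), that of \cite{FSY}. It extends the two-shell result of \cite{FM} to any number of shells and to Lovelock, quasi-topological and more general theories.

The function $B(r,\chi)$ plays two separate roles. Its value at $\chi=0$ fixes the entropy and the whole imaginary part of the action. Its dependence on $\chi$ changes the real part, and with it the energy exchanged in a collision. Higher curvature terms therefore do modify the interaction between quanta, but the modification never reaches the tunneling exponent. Later emissions still depend on earlier ones through the remaining mass and charge. This dependence has itself been interpreted as a correlation \cite{Zhang}. Our result is that the exponent contains no other.

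The crossing law (\ref{crossing}) is also relevant outside the present problem. The usual derivation of the DTR relation assumes that the metric is continuous at the crossing sphere. Gravanis and Willison \cite{GW} pointed out that a collision in Lovelock gravity generally requires either a conical singularity or stress localized at the collision. The Appendix shows that smooth null dust selects the first possibility, and fixes the strength of the singularity. Studies of mass inflation in quasi-topological gravity that rely on the DTR relation \cite{FZ} should be repeated with Eq.~(\ref{crossing}).

The assumptions behind Eq.~(\ref{result}) cannot all be dropped. If (a) fails, an ordinary barrier adds a greybody exponent that depends on the shell. Condition (b) holds for a regular black hole outside its inner horizon, as long as the remainder is still a non-extremal black hole. If the remainder has no horizon, Eq.~(\ref{ImP}) gives instead $2\Im W=S(r_{\rm out})-S(r_{\rm in})$ for a shell that crosses both horizons of the initial hole.

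Finally, we have not computed the prefactor of the exponential. Nor have we treated departures from spherical symmetry, or theories in which additional gravitational modes propagate in the s-wave. Within the class considered here, any further correlation in the radiation must come from beyond the leading WKB exponent.

\appendix
\section{A consistency check of the crossing law}

Here we derive Eq.~(\ref{crossing}) without using the reduced action or any assumption about contact interactions. Take two smooth pulses of neutral null dust, and use double null coordinates $g_{ab}dx^adx^b=-e^{2\rho}du\,dv$. Then
\begin{equation}
\chi=-4e^{-2\rho}R_uR_v,\qquad \Box R=\frac{\chi R_{uv}}{R_uR_v},
\end{equation}
where subscripts on $R$ denote derivatives. The stress tensor has $t_{uv}=0$, and its conservation gives $t_{uu}=t_{uu}(u)$ and $t_{vv}=t_{vv}(v)$. The pulses are non-negative and supported in $0\le u\le\epsilon$ and $0\le v\le\epsilon$. Their integrals stay fixed as $\epsilon\to0$, and their shapes are arbitrary. The corners $(0,0)$, $(\epsilon,0)$, $(0,\epsilon)$ and $(\epsilon,\epsilon)$ of the interaction region border the regions $b$, $I$, $O$ and $a$ respectively. For a crossing outside the horizon, $0<f_O<f_I$. We fix the coordinates by $R_u=-1$ on $v=0$ and $R_v=1$ on $u=0$.

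The trace of Eq.~(\ref{eom}) gives
\begin{equation}
R_{uv}=R_uR_v\,\frac{2A-C\chi}{B\chi}.
\label{trace}
\end{equation}
Subtracting the trace from Eq.~(\ref{eom}) and contracting with $\nabla^bR$ gives $A\nabla_aR-\half B\nabla_a\chi=t_{ab}\nabla^bR$. In terms of the function $G(R,\chi)$ of Eq.~(\ref{crossing}), its two components are
\begin{equation}
\partial_uG=-\frac{t_{uu}}{R_u}+\Big(\partial_RG+\frac{2A}{\chi}\Big)R_u,\qquad
\partial_vG=-\frac{t_{vv}}{R_v}+\Big(\partial_RG+\frac{2A}{\chi}\Big)R_v .
\label{dG}
\end{equation}

Let $J$ be a compact interval, slightly larger than $[f_O,f_I]$, on which $\chi>0$ and $B>0$. Suppose that on a rectangle $[0,u]\times[0,v]$ inside the interaction region we have $\chi\in J$, and that $|R_u|$ and $|R_v|$ lie between $1/2$ and $2$. The right-hand side of Eq.~(\ref{trace}) is then bounded uniformly in $\epsilon$, so
\begin{equation}
R_u=-1+O(\epsilon),\qquad R_v=1+O(\epsilon),
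\end{equation}
and $R$ is constant up to $O(\epsilon)$. Integrating Eqs.~(\ref{dG}), we find
\begin{equation}
G(u,v)=G(0,0)+\int_0^ut_{uu}\,du-\int_0^vt_{vv}\,dv+O(\epsilon).
\label{Guv}
\end{equation}
Both integrals are monotonic, so $G$ lies between $G(f_O)$ and $G(f_I)$ up to $O(\epsilon)$. As $G$ increases strictly with $\chi$ on $J$, this places $\chi$ in the interior of $J$ for small $\epsilon$. All the assumed bounds are thus strictly improved, and by continuity they hold throughout the interaction region.

Evaluating Eq.~(\ref{Guv}) at the four corners and letting $\epsilon\to0$ gives Eq.~(\ref{crossing}), for any shapes of the pulses. The same argument applies in a trapped region, with the signs of $R_u$ and $R_v$ adjusted, provided the predicted $f_a$ lies in the range where $B>0$.

Finally, $2\rho=-\ln(\chi/4)+O(\epsilon)$ in the interaction region, so that
\begin{equation}
\int_0^\epsilon\!\!\int_0^\epsilon du\,dv\;2\,\partial_u\partial_v\rho\;\longrightarrow\;-\ln\frac{f_af_b}{f_If_O}.
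\end{equation}
The integrand is proportional to $\sqrt{-g}\,{\cal R}$. Whenever Eq.~(\ref{crossing}) differs from the DTR relation, the curvature therefore acquires a delta function on the crossing sphere, although no stress is concentrated there.

\end{document}
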